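\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Rv}{\mathbf{R}}
\newcommand{\Xv}{\mathbf{X}}
\newcommand{\Mh}{\hat M}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eop}{\hfill$\blacksquare$}

\title{Interference Networks with Point-to-Point Codes:\\
A Short Proof by Posterior Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The paper gives a short, self-contained proof of the theorem of Baccelli,
El Gamal, and Tse on the capacity region of the Gaussian interference channel
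with any number of transmitter-receiver pairs using Gaussian point-to-point
codes. It is shown that when a receiver draws all the messages from their
posterior distribution, the set of messages it gets right minimizes an explicit
set function with high probability. Both achievability and the converse follow
from this one lemma, whose proof uses only Markov's inequality and the law of
large numbers. The converse obtained is strong: outside the region, some receiver
fails with probability approaching one.
\end{abstract}

\begin{IEEEkeywords}
Network information theory, interference, random codes, joint decoding,
posterior sampling, strong converse.
\end{IEEEkeywords}

\section{Introduction}

A receiver in a wireless network hears many codewords and needs only one of
them. When the transmitters use point-to-point codes, a natural strategy is to
decode some of the interferers jointly with the desired message and to treat the
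others as noise. Motahari and Khandani~\cite{MK} studied this strategy and showed
how to choose the decoded set by minimizing a submodular function. Baccelli,
El Gamal, and Tse~\cite{BET} proved that, for Gaussian random codes, no decoding
rule does better. Their converse removes a maximal decodable set of interferers
and shows that the remaining signal is asymptotically Gaussian, using Fano's
inequality, the entropy power inequality, a study of the faces of multiple access
regions, and induction on the number of transmitters. The closest later work, and
the simplest proof known to us, is that of Bandemer, El Gamal, and
Kim~\cite{BEK} for discrete memoryless networks. It also proceeds through a
maximal set of recovered messages, and combines Fano's inequality with an
evaluation of the limiting conditional entropy of the output. It uses two
equivalent descriptions of the region and a separate joint typicality argument
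for achievability.

In this paper, we show that one need not identify a decodable set or evaluate
the entropy of the output. We let the receiver draw all the messages from their
posterior distribution, and ask which ones it gets right. The probability that
it gets exactly a given set right is the mean of a product of three ratios. Two
of them have mean at most one. The third is a ratio of Gaussian densities, and
it vanishes unless the set minimizes an explicit function of the rates and
powers. This observation proves achievability and the converse together, for any
number of users.

Several of the ingredients are borrowed. The set function, and the way we
compare its values with multiple access constraints, appear in~\cite{MK}.
Posterior sampling, analyzed by averaging over the codewords that were not sent,
is the achievability technique of Yassaee, Aref, and Gohari~\cite{YAG}. That
posterior sampling is nearly as good as optimal decoding goes back to Cover and
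Hart~\cite{CH} (see also~\cite{BK}). Bounding a posterior probability by a first
moment in the numerator and a change of measure in the denominator is the
planting trick of Achlioptas and Coja-Oghlan~\cite{AC}, in the form used by
Mossel, Niles-Weed, Sun, and Zadik~\cite{MNSZ}, where the change of measure is to
a fixed null distribution. What we add is to change measure to the output
distribution in which one subset of the transmitters keeps its actual codebooks
and the others are replaced by noise. This works for every subset, decodable or
not, so we may simply use the best one. The proof below does not rely on any
result from these papers, or on any coding theorem.

\section{Capacity Region with Gaussian Point-to-Point Codes}

We use the model of~\cite{BET}. There are $K+1$ transmitter-receiver pairs, and
over a block of $n$ symbols receiver $j\in[0:K]$ observes the vector
\[
Y_j=\sum_{l=0}^K g_{jl}X_l+Z_j\in\mathbb{C}^n .
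\]
Here $X_l$ is the signal of transmitter $l$, the $g_{jl}$ are complex gains, and
the noise $Z_j$ has i.i.d.\ $\CN(0,1)$ entries. The power constraint is $Q$, and
we write $P_{jl}=|g_{jl}|^2Q$. The messages $M_0,\ldots,M_K$ are independent, and
$M_l$ is uniform on $[1:L_l]$, where $L_l$ is $2^{nR_l}$ rounded to an integer.

In a \emph{Gaussian point-to-point} (G-ptp) code, the entries of all the
codewords $X_l(m_l)$, $l\in[0:K]$, $m_l\in[1:L_l]$, are i.i.d.\ $\CN(0,\sigma^2)$
for some $0<\sigma^2\le Q$. As in~\cite{BET}, there is no time sharing or power
control. Let $\Xv$ denote the collection of all codewords. The code, the
messages, and the noise are independent. Transmitter $l$ sends $X_l(M_l)$, and
receiver $j$ forms an estimate $\Mh_j$ from $(\Xv,Y_j)$. Probabilities and
expectations include the average over $\Xv$. A rate tuple
$\Rv=(R_0,\ldots,R_K)$ is \emph{achievable} if, for some sequence of G-ptp codes
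and decoders,
\[
\bar p_n=\frac1{K+1}\sum_{j=0}^K\PP\{\Mh_j\ne M_j\}\to0
\quad\text{as } n\to\infty .
\]
The \emph{capacity region with G-ptp codes} is the closure of the set of
achievable tuples.

For $\cS\subseteq[0:K]$, write $\cS^c=[0:K]\setminus\cS$,
$R_\cS=(R_l)_{l\in\cS}$, $R(\cS)=\sum_{l\in\cS}R_l$, and
$P_j(\cS)=\sum_{l\in\cS}P_{jl}$. Let $C(x)=\log(1+x)$, with logarithms to base
$2$. Define the regions of nonnegative rates
\begin{align*}
\cA_j(\cS)&=\left\{R_\cS:\ R(\cD)\le
  C\left(\frac{P_j(\cD)}{1+P_j(\cS^c)}\right)
  \text{ for all }\cD\subseteq\cS\right\},\\
\cC_j&=\{\Rv:\ R_\cS\in\cA_j(\cS)\text{ for some }\cS\text{ with }j\in\cS\},
\qquad \cC=\bigcap_{j=0}^K\cC_j .
\end{align*}
Thus $\cA_j(\cS)$ is the multiple access region for the transmitters in $\cS$
when the others count as noise. The first assertion below is
\cite[Theorem~1]{BET}, and the second is the strong form of its converse.

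\begin{theorem}\label{thm:capacity}
For every $K$ and all channel gains, the capacity region with G-ptp codes is
$\cC$. Moreover, if $\Rv\notin\cC_j$, then $\PP\{\Mh_j=M_j\}\to0$ for every
sequence of G-ptp codes of rates $\Rv$ and every sequence of decoders.
\end{theorem}

The receivers can be treated one at a time, so we tag receiver $0$ and drop its
index from $Y_0$, $Z_0$, $g_{0l}$, $P_{0l}$, $P_0(\cS)$, and $\cA_0(\cS)$. The
proof is organized around the set function
\[
F(\cS)=R(\cS)+\log\bigl(1+P(\cS^c)\bigr),\qquad \cS\subseteq[0:K].
\]
Up to a constant, $F(\cS)$ is the number of bits per symbol needed to describe
$Y$ by naming the messages in $\cS$ and regarding everything else as noise. For
disjoint sets $\cU$ and $\cD$, the definition gives
\begin{equation}\label{eq:increment}
F(\cU\cup\cD)-F(\cU)
=R(\cD)-C\left(\frac{P(\cD)}{1+P((\cU\cup\cD)^c)}\right).
\end{equation}

As an illustration, take $K=1$. The four values of $F$ are
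\begin{align*}
F(\emptyset)&=C(P_0+P_1), & F(\{0\})&=R_0+C(P_1),\\
F(\{1\})&=R_1+C(P_0), & F(\{0,1\})&=R_0+R_1 .
\end{align*}
If $R_1<C(P_1)$, the better of the two sets containing $0$ is $\{0,1\}$, and it
minimizes $F$ exactly when $R_0\le C(P_0)$ and $R_0+R_1\le C(P_0+P_1)$. These
are the conditions for joint decoding. If $R_1\ge C(P_1)$, the better set is
$\{0\}$, and it minimizes $F$ exactly when $R_0\le C(P_0/(1+P_1))$. This is the
condition for treating interference as noise.

\subsection{Proof of Theorem~\ref{thm:capacity}}

Take $\sigma^2=Q$; smaller variances are treated at the end of the converse.
Let $M=(M_0,\ldots,M_K)$, and let $M'$ be a fresh sample from the conditional
distribution of $M$ given $(\Xv,Y)$. Define the \emph{overlap}
\[
\cO=\{l\in[0:K]:\ M'_l=M_l\}.
\]
Everything rests on the following lemma, whose proof is in
Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:overlap}
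Fix any rate tuple $\Rv$. If $\cS$ is not a minimizer of $F$ over the subsets of
$[0:K]$, then $\PP\{\cO=\cS\}\to0$ as $n\to\infty$.
\end{lemma}

\medskip
\noindent\emph{Proof of achievability.}
Let $\Rv^*\in\cC$ and $0<\theta<1$. We show that $\Rv=\theta\Rv^*$ is
achievable. If $R_0=0$, the tagged receiver has only one possible message and
makes no error, so assume $R_0>0$. Choose $\cS$ containing $0$ with
$R^*_\cS\in\cA(\cS)$.

Let $\cU$ be any set not containing $0$, and put $\cD=\cS\setminus\cU$. Since
$0\in\cD$ and $(\cU\cup\cD)^c\subseteq\cS^c$,
\[
R(\cD)<R^*(\cD)\le C\left(\frac{P(\cD)}{1+P(\cS^c)}\right)
\le C\left(\frac{P(\cD)}{1+P((\cU\cup\cD)^c)}\right).
\]
By~\eqref{eq:increment}, $F(\cU\cup\cD)<F(\cU)$, so $\cU$ is not a minimizer.
Summing Lemma~\ref{lem:overlap} over the $2^K$ such sets $\cU$ gives
$\PP\{M'_0\ne M_0\}\to0$. The maximum a posteriori estimate of $M_0$, which is
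deterministic, does at least as well as $M'_0$. The same holds at each receiver,
so $\bar p_n\to0$. Letting $\theta\to1$ shows that $\Rv^*$ is in the capacity
region.\eop

\medskip
\noindent\emph{Proof of the converse.}
Suppose that $\Rv\notin\cC_0$. If $\cS$ minimizes $F$, then for each
$\cD\subseteq\cS$, applying~\eqref{eq:increment} with $\cU=\cS\setminus\cD$ gives
\[
R(\cD)-C\left(\frac{P(\cD)}{1+P(\cS^c)}\right)=F(\cS)-F(\cS\setminus\cD)\le0 .
\]
Hence $R_\cS\in\cA(\cS)$. Since $\Rv\notin\cC_0$, it follows that no minimizer
contains $0$, and Lemma~\ref{lem:overlap} gives $\PP\{M'_0=M_0\}\to0$.

Now let $\Mh_0$ be the output of any decoder, possibly one using private
randomness. Given $(\Xv,Y,\Mh_0)$, the variables $M_0$ and $M'_0$ are independent
and identically distributed. So, with
$\alpha=\PP\{M_0=\Mh_0\mid\Xv,Y,\Mh_0\}$,
\begin{equation}\label{eq:square}
\PP\{\Mh_0=M_0\}^2=(\EE\alpha)^2\le\EE[\alpha^2]
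=\PP\{M_0=\Mh_0=M'_0\}\le\PP\{M'_0=M_0\}\to0 .
\end{equation}

Finally, let $\sigma^2=a^2Q$, where $0<a\le1$ may depend on $n$. A receiver for
the code $\Xv$ of variance $Q$ can multiply $Y$ by $a$ and add independent
$\CN(0,1-a^2)$ noise to each entry. This simulates the output for the code
$a\Xv$, which has variance $\sigma^2$. Every decoder for variance $\sigma^2$
therefore yields a randomized decoder for variance $Q$ with the same probability
of success, and this probability tends to zero by~\eqref{eq:square}.

The same argument applies to each receiver $j$, which proves the second
assertion. In particular, if $\Rv\notin\cC$ then
$\liminf\bar p_n\ge1/(K+1)$, so $\Rv$ is not achievable. As $\cC$ is closed, it
contains the capacity region.\eop

\subsection{Proof of Lemma~\ref{lem:overlap}}\label{sec:lemma}

Let $\phi_v(y)=(\pi v)^{-n}e^{-\|y\|^2/v}$ be the density of $n$ i.i.d.\
$\CN(0,v)$ variables. For $\cU\subseteq[0:K]$, put $L_\cU=\prod_{l\in\cU}L_l$ and
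$N_\cU=1+P(\cU^c)$, and define
\[
w_\cU(m_\cU,y)=\frac1{L_\cU}\,
\phi_{N_\cU}\Bigl(y-\sum_{l\in\cU}g_lX_l(m_l)\Bigr),
\qquad W_\cU=w_\cU(M_\cU,Y)>0 .
\]
For each $\Xv$, the function $w_\cU$ is a probability density in $(m_\cU,y)$. It
describes the model in which the transmitters outside $\cU$ are replaced by
Gaussian noise. In particular, $w=w_{[0:K]}$ is the true density of $(M,Y)$
given $\Xv$, and $p(y)=\sum_m w(m,y)>0$ is the true density of $Y$ given $\Xv$.

Let $V$ be the sum of $w(m,Y)$ over the message tuples $m$ that agree with $M$
exactly on $\cS$, that is, $\{l:m_l=M_l\}=\cS$. Since $M'$ takes the value $m$
with conditional probability $w(m,Y)/p(Y)$,
\[
\PP\{\cO=\cS\}=\EE\left[\frac{V}{p(Y)}\right],
\qquad 0\le\frac{V}{p(Y)}\le1 .
\]
Choose $\cT$ with $F(\cT)<F(\cS)$, and write
\begin{equation}\label{eq:three}
\frac{V}{p(Y)}=\frac{V}{W_\cS}\cdot\frac{W_\cS}{W_\cT}\cdot\frac{W_\cT}{p(Y)} .
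\end{equation}

\medskip
\noindent\emph{The first factor has mean at most one.}
Condition on $M$, the transmitted codewords, and $Z$. This fixes $Y$ and
$W_\cS$. If $m$ agrees with $M$ exactly on $\cS$, then none of the codewords
$X_l(m_l)$, $l\in\cS^c$, was transmitted. Hence
$G=\sum_{l\in\cS^c}g_lX_l(m_l)$ still has i.i.d.\ $\CN(0,P(\cS^c))$ entries.
Variances add under convolution, so $\EE\,\phi_1(u-G)=\phi_{N_\cS}(u)$ for each
fixed $u$. Taking $u=Y-\sum_{l\in\cS}g_lX_l(M_l)$, the conditional mean of
$w(m,Y)$ is
\[
\frac{\phi_{N_\cS}(u)}{L_\cS L_{\cS^c}}=\frac{W_\cS}{L_{\cS^c}} .
\]
There are at most $L_{\cS^c}$ such tuples $m$, so $\EE[V/W_\cS]\le1$.

\medskip
\noindent\emph{The second factor is exponentially small.}
For any $\cU$, the vector
\[
\tilde Z_\cU=Y-\sum_{l\in\cU}g_lX_l(M_l)=Z+\sum_{l\in\cU^c}g_lX_l(M_l)
\]
has i.i.d.\ $\CN(0,N_\cU)$ entries, since we are averaging over the code. By the
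law of large numbers,
\begin{equation}\label{eq:lln}
-\frac1n\log W_\cU
=\frac1n\log L_\cU+\log(\pi N_\cU)+\frac{\|\tilde Z_\cU\|^2}{nN_\cU}\log e
\ \longrightarrow\ F(\cU)+\log(\pi e)
\end{equation}
in probability. Put $\delta=(F(\cS)-F(\cT))/4>0$. Then
$\frac1n\log(W_\cS/W_\cT)\to-4\delta$ in probability, and so
\[
\eta_n=\PP\{W_\cS/W_\cT>2^{-3n\delta}\}\to0 .
\]

\medskip
\noindent\emph{The third factor has mean at most one.}
Condition on $\Xv$. The function $q(y)=\sum_{m_\cT}w_\cT(m_\cT,y)$ is a
probability density, and $W_\cT$ is one of the terms of $q(Y)$. Hence
\[
\EE\left[\frac{W_\cT}{p(Y)}\,\middle|\,\Xv\right]
\le\int\frac{q(y)}{p(y)}\,p(y)\,dy=1 .
\]

\medskip
By Markov's inequality, the first and third factors in~\eqref{eq:three} each
exceed $2^{n\delta}$ with probability at most $2^{-n\delta}$. Thus, outside an
event of probability at most $2\cdot2^{-n\delta}+\eta_n$, the product is at most
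$2^{n\delta}\,2^{-3n\delta}\,2^{n\delta}=2^{-n\delta}$. The product never exceeds
one, so
\[
\PP\{\cO=\cS\}\le3\cdot2^{-n\delta}+\eta_n\to0 .
\]
This proves Lemma~\ref{lem:overlap}.\eop

\medskip
\noindent\emph{Remarks:}
\begin{enumerate}
\item The bound on the third factor does the work of the decodable sets and
entropy lemmas of~\cite{BET,BEK}. It says that $p(Y)$ is unlikely to be much
smaller than $W_\cT$, and it holds without any condition on the rates in $\cT$.

\item The squared norm in~\eqref{eq:lln} is a sum of i.i.d.\ exponential
variables, so the Chernoff bound makes $\eta_n$ exponentially small. The error
probability in the achievability proof and the success probability in the
converse therefore decay exponentially in $n$. By Markov's inequality and the
Borel--Cantelli lemma, applied to the maximum a posteriori decoders, both
conclusions also hold for almost every sequence of codebooks.

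\item The achievability proof uses finitely many strict inequalities, which
remain true when $\sigma^2$ is slightly less than $Q$. With this choice, each
transmitted codeword has energy at most $nQ$ with probability approaching one.

\item The bound on the first factor uses the independence of the codewords. The
argument thus concerns random codes, as Theorem~\ref{thm:capacity} does, and not
the separate outer bounds of~\cite[Section~III]{BET} for deterministic
capacity-achieving codes.
\end{enumerate}

\section{Conclusion}

We derived the capacity region of the Gaussian interference channel with G-ptp
codes, together with a strong converse, from a single statement about posterior
sampling. Each subset of the transmitters offers an explanation of the received
signal, and the posterior sample agrees with the true messages on a subset whose
explanation is shortest. A receiver can recover its message when its transmitter
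belongs to every such subset, and cannot when it belongs to none.

When several subsets tie, Lemma~\ref{lem:overlap} does not say how the overlap is
distributed among them. An interesting direction is to replace the law of large
numbers in~\eqref{eq:lln} by the central limit theorem, and so study the
probability of error at and near the boundary of the region.

\begin{thebibliography}{9}

\bibitem{MK}
A.~S. Motahari and A.~K. Khandani, ``To decode the interference or to consider
it as noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~3, pp.~1274--1283,
2011. arXiv:0711.3176.

\bibitem{BET}
F.~Baccelli, A.~El~Gamal, and D.~N.~C. Tse, ``Interference networks with
point-to-point codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~5,
pp.~2582--2596, 2011. arXiv:1102.2868.

\bibitem{BEK}
B.~Bandemer, A.~El~Gamal, and Y.-H. Kim, ``Optimal achievable rates for
interference networks with random codes,'' \emph{IEEE Trans. Inf. Theory},
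vol.~61, no.~12, pp.~6536--6549, 2015. arXiv:1210.4596.

\bibitem{YAG}
M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``A technique for deriving one-shot
achievability results in network information theory,'' in \emph{Proc. IEEE Int.
Symp. Inf. Theory}, 2013. arXiv:1303.0696.

\bibitem{CH}
T.~M. Cover and P.~E. Hart, ``Nearest neighbor pattern classification,''
\emph{IEEE Trans. Inf. Theory}, vol.~13, no.~1, pp.~21--27, 1967.

\bibitem{BK}
H.~Barnum and E.~Knill, ``Reversing quantum dynamics with near-optimal quantum
and classical fidelity,'' \emph{J. Math. Phys.}, vol.~43, no.~5,
pp.~2097--2106, 2002.

\bibitem{AC}
D.~Achlioptas and A.~Coja-Oghlan, ``Algorithmic barriers from phase
transitions,'' in \emph{Proc. 49th IEEE Symp. Foundations of Computer Science},
2008, pp.~793--802.

\bibitem{MNSZ}
E.~Mossel, J.~Niles-Weed, N.~Sun, and I.~Zadik, ``A second moment proof of the
spread lemma,'' 2022. arXiv:2209.11347.

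\end{thebibliography}

\end{document}
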